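\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed,bm,cite}
\usepackage[margin=0.85in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\zh}{\hat{\bm z}}
\newcommand{\dt}{\!\cdot\!}
\allowdisplaybreaks

\begin{document}
\title{\Large Exclusive production of P-wave charmonia in $e^-e^+$ annihilation:\\ order-$v^2$ two-photon amplitudes and their interference with $Z$ exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate $e^-e^+\to\chi_{c1}+\eta_c$ and $e^-e^+\to h_c+h_c$ at tree level through relative order $v^2$ in the colour-singlet $c\bar c$ sector. Earlier predictions at $\sqrt s=10.6$ GeV use only the two-photon mechanism, and they either stop at lowest order in $v$ or drop the internal momenta from the propagators. We keep these momenta and obtain all helicity amplitudes and both total cross sections in closed form. We also add the amplitude with one $Z$ boson and one gluon, whose relative strength is set by a parameter $\xi\simeq0.44$. It multiplies the $\chi_{c1}+\eta_c$ angular distribution by about $2.6$ at $90^\circ$ and by $0.63$ along the beam, independently of the wave functions at the origin. With the matrix elements of the leading-order NRQCD prediction held fixed, the two effects together change $\sigma(\chi_{c1}+\eta_c)$ from $1.31\times10^{-3}$ to $0.62\times10^{-3}$ fb, and $\sigma(h_c+h_c)$ from $0.19\times10^{-3}$ to $0.04\times10^{-3}$ fb.
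\end{abstract}

\section{Introduction}
The observation of $J/\psi+\eta_c$ at the B factories \cite{exp} made double-charmonium production an important test of NRQCD \cite{bbl}. The leading-order rate \cite{bl} was much too small, and large relativistic and radiative corrections were needed to explain the data \cite{bly,hw}. Much less is known about pairs of even total charge parity, which one photon cannot produce. Relativistic corrections have been studied for two vector mesons \cite{braguta,fly}, but there photon fragmentation dominates the rate.

The channels $\chi_{c1}+\eta_c$ and $h_c+h_c$ have no fragmentation contribution. Bodwin, Lee and Braaten \cite{blb} found their two-photon cross sections at lowest order in the quark velocity $v$. Okram and Bhatnagar \cite{ob} recently treated them with relativistic Bethe--Salpeter (BSE) wave functions, but fixed the photon and electron propagators at zero internal momentum. A P-wave amplitude is itself of first order in that momentum, so this approximation removes part of the leading term as well as its corrections.

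Both papers omit $e^-e^+\to Z^*\to H_1H_2$. The axial charm current is even under charge conjugation, so the $Z$ can produce these states with a gluon creating the second quark pair. Relative to two photons, the small factor $s/M_Z^2$ is then accompanied by $C_F\alpha_s/(e_c^2\alpha)\approx90$. The $Z$ mechanism alone was calculated at lowest order in \cite{chen,ll}. Wang, Xu and Liu \cite{wxl} added its $v^2$ correction for several channels, including $\chi_{c1}+\eta_c$. They were concerned with $Z$-factory energies and kept the two-photon diagrams only for vector pairs.

Here we derive the order-$v^2$ two-photon amplitudes for both channels and their interference with the $Z$ amplitudes, also taken through order $v^2$. To our knowledge neither has been given before. The main results are the amplitudes (\ref{XYU}), (\ref{W}), (\ref{ai}), (\ref{omh}) and the cross sections (\ref{sigchi}), (\ref{sigh}). As in \cite{blb,ob}, we work at tree level and keep only the $c\bar c$ component of each meson.

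Section 2 sets up the two mechanisms. Sections 3 and 4 treat $\chi_{c1}+\eta_c$ and $h_c+h_c$, and Section 4.1 examines the dependence on the inputs. Section 5 discusses the results and their limits.

\section{Relativistic two-body framework}
\paragraph{Kinematics.}
We use the metric $(+,-,-,-)$, neglect the electron mass, and measure momenta in amplitudes in units of $\sqrt s/2$. With $x=\cos\theta$ and $y=\sin\theta$, the electron, positron and meson momenta are
\begin{equation}
l_{1,2}=(1,\pm\bm n),\quad \bm n=(y,0,x),\qquad P_1=(e_1,\beta\zh),\quad P_2=(e_2,-\beta\zh),\qquad K=P_1+P_2 .
\end{equation}
For meson masses $M_i$ we define
\begin{equation}
r_i=2M_i/\sqrt s,\qquad \rho=\tfrac12(r_1^2+r_2^2),\qquad r=\sqrt\rho,\qquad b=1-\rho,\qquad u=bx^2 .
\end{equation}
Then $e_{1,2}=1\pm(r_1^2-r_2^2)/4$, $\beta^2=b+(r_1^2-r_2^2)^2/16$ and $P_1\dt P_2=2-\rho$.

The quarks have on-shell momenta $p_i=P_i/2+q_i$ and $\bar p_i=P_i/2-q_i$ with a common mass $m$, which keeps the amplitude gauge invariant. Let $\bm v_i$ be the quark velocity in the rest frame of meson $i$, with $z_i=v_{iz}$ and $v_i^2=|\bm v_i|^2$. The boost gives
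\begin{equation}
q_1=\tfrac12(\beta z_1,\ r_1\bm v_{1\perp},\ e_1z_1),\quad
q_2=\tfrac12(-\beta z_2,\ r_2\bm v_{2\perp},\ e_2z_2),\quad
\mu_i\equiv\sqrt{1-v_i^2}=2m/M_i . \label{q}
\end{equation}

\paragraph{Bound states.}
We use the covariant projection method \cite{bp,bl}. The spin projector, divided by twice the rest-frame quark energy, is $\Pi_i/(2\sqrt2\,r_i)$, where
\begin{equation}
\Pi_i=\Gamma_i\,(r_i+\mu_i\slashed P_i+\F_i),\qquad \F_i=2\slashed P_i\slashed q_i/r_i . \label{Pi}
\end{equation}
For a spin singlet $\Gamma=\gamma_5$. For a $^3P_1$ state with rest-frame polarization $\bm\epsilon$, $\Gamma=\slashed w$, where $w$ is the boost of $(0,\bm w)$ and $\bm w=i\bm\epsilon\times\bm v$. Since $w\dt P=w\dt q=0$, both forms obey $(\slashed{\bar p}+m)\Pi=\Pi(\slashed p-m)=0$ exactly in $v$.

The orbital state is selected by averaging over the directions of $\bm v_i$. We write this average as $\langle\cdots\rangle$, with the weights
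\begin{equation}
1\quad(\eta_c),\qquad 3/(\sqrt2\,v^2)\quad(\chi_{c1}),\qquad 3\,\bm\epsilon\dt\bm v/v^2\quad(h_c).
\end{equation}
The radial integral and the state normalization supply a factor $(M_i\hat O_i/3)^{1/2}$. Here $\hat O=O_S=3|R(0)|^2/2\pi$ for an S wave. For a P wave $\hat O=4O_P/M^2$, with $O_P=9|R'(0)|^2/2\pi$.

At first order in $v^2$, the next radial moment replaces $v_i^2$ by its mean value. The Gremm--Kapustin relation \cite{gk} fixes that value as $1-4m^2/M_i^2$, so we may use physical masses in (\ref{q}). Tracing (\ref{Pi}) with the axial current, or with the tensor current for $h_c$, gives the decay constants
\begin{equation}
f_\eta^2=2\mu^2O_S/M,\qquad f_\chi^2=16\,O_P/M^3,\qquad f_h^2=8\,O_P/M^3 . \label{f}
\end{equation}

\paragraph{Two-photon amplitude.}
Take a right-handed electron. Then $\bar v_e\gamma^\mu u_e=2j^\mu$ with $j=(0,\bm j)$ and
\begin{equation}
\bm j=(x,i,-y),\qquad \bm n\times\bm j=-i\bm j,\qquad \bm j'\equiv i\zh\times\bm j=(1,ix,0).
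\end{equation}
Let $\Delta=q_1-q_2$ and $n=(0,\bm n)$. The photons carry $k_{1,2}=K/2\pm\Delta$, and the virtual electron carries $a=n-\Delta$. With $\tr=\frac14\mathrm{Tr}$, one diagram is proportional to $NG$, where
\begin{equation}
N=-\tfrac14\,\bar v_e\gamma^\nu\slashed a\gamma^\mu u_e\,\tr[\gamma_\mu\Pi_2\gamma_\nu\Pi_1],\qquad G=-1/(a^2k_1^2k_2^2). \label{NG}
\end{equation}
By charge conjugation, the crossed diagram gives the same contribution after projection.

Introduce $\bm\nu=(r_1y,0,e_1x)$ and the matrix $\mathsf D=\mathrm{diag}(\rho,\rho,2-\rho)$. For equal masses,
\begin{align}
\lambda&=\bm\nu\dt(\bm v_1-\bm v_2),\qquad t=\beta(z_1+z_2),\qquad \tau=-\Delta^2=\tfrac\rho4(v_1^2+v_2^2)-\tfrac12\bm v_1\mathsf D\bm v_2,\nonumber\\
G&=\frac1{(1-\lambda+\tau)[(1-\tau)^2-t^2]}=1+\lambda+G_2+G_3+G_4+\dots,\label{G}\\
G_2&=\lambda^2+t^2+\tau,\qquad G_3=\lambda^3+\lambda t^2,\qquad G_4=\lambda^4+\lambda^2t^2+t^4+\tau(3t^2-\lambda^2)+2\tau^2 .\nonumber
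\end{align}

Two identities reduce $N$ to one Dirac string. For an odd product $\Omega$ of Dirac matrices with reverse $\tilde\Omega$,
\begin{equation}
\gamma^\mu\tr[\gamma_\mu\Omega]=\tfrac12(\Omega+\tilde\Omega),\qquad \gamma^\nu\Omega\gamma_\nu=-2\tilde\Omega . \label{fierz}
\end{equation}
For example, the even parts $Y_i$ of $\Pi_i$ give the string $-\tilde Y_2\slashed aY_1-Y_1\slashed a\tilde Y_2$.

To evaluate such strings, write $\mathcal L(\Omega)=-\frac14\bar v_e\Omega u_e$. To any $\F=\slashed P\slashed V$ with $P\dt V=0$ assign $\bm E=P^0\bm V-V^0\bm P$ and $\bm B=\bm P\times\bm V$. Put $\mathcal T(\bm A,\bm B)=\bm A\bm B^T+\bm B\bm A^T-\bm A\dt\bm B$. Multiplication of Pauli matrices in the chiral basis gives
\begin{align}
&\mathcal L(\slashed a)=\tfrac12\bm j\dt\bm a,\qquad
\mathcal L(\{\slashed a,\F\})=i\bm j\dt(\bm E\times\bm a+a^0\bm B),\qquad
\mathcal L([\F,\slashed a])=\bm j\dt(\bm B\times\bm a-a^0\bm E),\nonumber\\
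&\mathcal L(\F'\slashed n\F+\F\slashed n\F')=-\bm j\dt[\mathcal T(\bm E,\bm E')+\mathcal T(\bm B,\bm B')]\bm n,\label{rules}\\
&\mathcal L(\F'\slashed n\F-\F\slashed n\F')=i\bm j\dt[\mathcal T(\bm E,\bm B')-\mathcal T(\bm B,\bm E')]\bm n .\nonumber
\end{align}

\paragraph{$Z$ amplitude.}
The $Z$ vertex is $-ig_Z\gamma^\mu(T_3-2Q\sin^2\theta_W-T_3\gamma_5)$, with $g_Z^2=\sqrt2G_FM_Z^2$. Charge conjugation removes the vector coupling to charm and makes the four diagrams equal in pairs.

Let the gluon carry $k_2=p_2+\bar p_1$. The quark denominators are $2(e_1-\beta z_2)$ and $2(e_2-\beta z_1)$. After use of the Dirac equation, these two diagrams are proportional to
\begin{align}
\Phi_Z&=\frac1{k_2^2}\Big[\frac{T_a}{e_1-\beta z_2}+\frac{T_b}{e_2-\beta z_1}\Big],\qquad
k_2^2=(1-\beta z_1)(1-\beta z_2)-\tfrac\rho4(\bm v_1-\bm v_2)^2,\label{PhiZ}\\
T_a&=\tr[(\slashed K\slashed j-2j\dt\bar p_2+2m\slashed j)\gamma_5\Pi_2\gamma^\nu\Pi_1\gamma_\nu],\qquad
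T_b=\tr[\Pi_1(\slashed j\slashed K-2j\dt p_1+2m\slashed j)\gamma_5\gamma_\nu\Pi_2\gamma^\nu].\nonumber
\end{align}
The mass difference is dropped only in the quadratic terms of $k_2^2$, where its effect is of relative order $v^4$.

The fermion lines are connected in the same way in both mechanisms, so there is no relative Fermi sign. Each has four vertices, two boson propagators and one fermion propagator, so the factors of $i$ also agree. The colour factors are $1$ and $C_F=4/3$. Apart from the meson factors, the amplitude is therefore
\begin{equation}
\mathcal M=-\frac{2}{8r_1r_2}\Big\langle16e^4e_c^2\,NG+\frac{4g_Z^2g_s^2C_F\sin^2\theta_W}{M_Z^2-s}\,\Phi_Z\Big\rangle .
\end{equation}
By parity, the left-handed amplitude is the mirror image of this one with $\sin^2\theta_W\to\frac12-\sin^2\theta_W$. Write $\mathcal M=-4e^4e_c^2\A/(r_1r_2)$ and $g=1-4\sin^2\theta_W$. In ordinary units, and away from the $Z$ pole,
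\begin{gather}
\A_{R,L}=\Big\langle NG+\frac{\xi(1\mp g)}{16}\Phi_Z\Big\rangle,\qquad
\xi=\frac{C_F\alpha_s}{e_c^2\alpha}\,\frac{\sqrt2G_F}{16\pi\alpha}\,\frac{s}{1-s/M_Z^2},\label{xi}\\
\frac{d\sigma}{dx}=\frac{1024\pi^3\alpha^4e_c^4\,\beta}{9s^3}\,\frac{\hat O_1\hat O_2}{M_1M_2}\;\frac12\sum_{R,L}\sum_{\epsilon}|\A|^2 .\label{master}
\end{gather}
The remaining tree diagrams replace a photon or the gluon by a $Z$, or the gluon by a photon. They are of relative order $s/M_Z^2$ without the factor $\alpha_s/\alpha$, and we neglect them.

\paragraph{Inputs.}
To compare with \cite{blb}, we use its values $m=1.4$ GeV, $O_S(1S)=0.335$ GeV$^3$, $O_S(2S)=0.139$ GeV$^3$ and $O_P=0.053$ GeV$^5$. We take $\alpha=1/137$, $\alpha_s=0.21$ and $\sin^2\theta_W=0.231$, so that $\xi=0.442$ at $\sqrt s=10.6$ GeV. The masses of $\eta_c$, $\eta_c(2S)$, $\chi_{c1}$ and $h_c$ are $2.984$, $3.638$, $3.511$ and $3.525$ GeV. All our numbers follow by substitution in the closed formulas below.

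\section{Cross section for $\chi_{c1}+\eta_c$ production}
Let meson 1 be the $\chi_{c1}$. Define
\begin{equation}
\bm c=i\bm w\times\bm v_1=v_1^2\bm\epsilon-(\bm\epsilon\dt\bm v_1)\bm v_1,\qquad
\bm\kappa=(r_1x,\,ir_1,\,-e_1y),\qquad \bm h=x\bm\kappa-y\bm\nu .
\end{equation}
Let $c$ be the boost of $(0,\bm c)$ and let $\F_w=\slashed P_1\slashed w$. Then $\Pi_1=r_1(\slashed w+\gamma_5\slashed c)-\mu_1\F_w$, and (\ref{fierz}) gives $N=N_a+N_b+N_c$ with
\begin{align}
N_a&=2\mu_2r_1\,\mathcal L\big((c+w)\dt a\,\slashed P_2+P_2\dt a\,(\slashed c-\slashed w)\big),\nonumber\\
N_b&=\mu_1r_2\,\mathcal L([\F_w,\slashed a]),\qquad
N_c=\mu_1\,\mathcal L(\F_2\slashed a\F_w-\F_w\slashed a\F_2).
\end{align}
Terms containing $\bm v_2$ first contribute at relative order $v^2$, so in them we set $r_i=r$ and $\mu_i=1$. We use (\ref{rules}) together with
\[
P_2\dt a=\beta(x-z_1),\qquad \slashed q_2\F_2=-\F_2\slashed q_2=\tfrac12r_2v_2^2\slashed P_2,\qquad \slashed q_1\F_w=\F_w\slashed q_1=-\tfrac12r_1^2\gamma_5\slashed c .
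\]
The result is
\begin{align}
N_a/\beta&=\mu_2[(x-z_1)\bm\kappa\dt(\bm c-\bm w)-y\bm\nu\dt(\bm c+\bm w)]-\tfrac y2(\bm c+\bm w)\mathsf D\bm v_2,\nonumber\\
N_b/\beta&=\mu_1r_2\,\bm j'\dt\bm w+z_2\,\bm\kappa\dt\bm w+\tfrac y2\bm w\mathsf D\bm v_2,\\
N_c/\beta&=\bm w\mathsf S\bm v_2+\big(c_z\,\bm\kappa\dt\bm v_2+\tfrac y2\bm c\mathsf D\bm v_2\big)+rv_2^2\,\bm j'\dt\bm w .\nonumber
\end{align}
The three parts of $N_c$ come from the terms $n$, $-q_1$ and $q_2$ in $a$, and
\begin{equation}
\mathsf S=\begin{pmatrix}2y&2ixy&rx\\2ixy&-2y&ir(2x^2-1)\\rx&ir(2x^2-1)&0\end{pmatrix}.
\end{equation}
The terms with $\mathsf D$ cancel in the sum. Also $x\bm\kappa+y\bm\nu=r_1\bm j'$ and $\mu_1r_2-\mu_2r_1=r(v_2^2-v_1^2)+O(v^4)$. To the accuracy needed,
\begin{equation}
\frac N{\mu_2\beta}=\bm h\dt\bm c+(z_1+z_2)\bm\kappa\dt\bm w+\bm w\mathsf S\bm v_2-z_1\bm\kappa\dt\bm c+c_z\bm\kappa\dt\bm v_2+r(2v_2^2-v_1^2)\bm j'\dt\bm w . \label{Nchi}
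\end{equation}

Write $\langle NG\rangle=\mu_2\beta\,\bm\epsilon\dt\bm F/\sqrt2$. The S-wave average replaces $v_2^kv_2^l$ by $v_2^2\delta^{kl}/3$. For symmetric $\mathsf M$, the P-wave average gives the following contributions to $\bm F$:
\begin{align}
\bm A\dt\bm c&\to2\bm A,&(\bm A\dt\bm c)\,\bm v_1\mathsf M\bm v_1&\to\tfrac15v_1^2(4\bm A\,\mathrm{Tr}\,\mathsf M-2\mathsf M\bm A),\nonumber\\
(\bm A\dt\bm w)(\bm B\dt\bm v_1)&\to i\bm B\times\bm A,&(\bm A\dt\bm w)(\bm B\dt\bm v_1)\,\bm v_1\mathsf M\bm v_1&\to\tfrac i5v_1^2(\bm B\,\mathrm{Tr}\,\mathsf M+2\mathsf M\bm B)\times\bm A .\label{avg}
\end{align}
We also need $i\zh\times\bm\kappa=r_1\bm j'$ and, at equal masses, $\bm\nu^2=\rho+u$, $\bm\nu\dt\bm\kappa=-bxy$ and $i\bm\nu\times\bm\kappa=\bm\kappa+by\zh$. Table \ref{terms} lists every product of (\ref{Nchi}) with (\ref{G}) that survives through relative order $v^2$.

\begin{table}[ht]
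\centering\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}\hline
Term of (\ref{Nchi})&Term of $G$&Contribution to $\bm F$\\\hline
$\bm h\dt\bm c+z_1\bm\kappa\dt\bm w$&$1$&$\bm F_0\equiv3x\bm\kappa-y\bm\nu$\\
$\bm h\dt\bm c+z_1\bm\kappa\dt\bm w$&$G_2^{(2,0)}$&$v_1^2\{\frac\rho4\bm F_0+\frac15[(7+2b+5u)x\bm\kappa+(u-1)y\bm\nu+6bxy\zh]\}$\\
$\bm h\dt\bm c+z_1\bm\kappa\dt\bm w$&$G_2^{(0,2)}$&$v_2^2(\frac{1+u}3+\frac\rho4)\bm F_0$\\
$-z_1\bm\kappa\dt\bm c$&$\lambda$&$-\frac15v_1^2(4x\bm\kappa+y\bm\nu+bxy\zh)$\\
$c_z\bm\kappa\dt\bm v_2$&$\lambda$&$\frac23v_2^2\,bxy\zh$\\
$r(2v_2^2-v_1^2)\bm j'\dt\bm w$&$\lambda$&$(2v_2^2-v_1^2)(x\bm\kappa+bxy\zh)$\\
$z_2\bm\kappa\dt\bm w+\bm w\mathsf S\bm v_2$&$G_2^{(1,1)}$&$\frac13v_2^2\big(-r[\frac\rho2+2(1+\rho)x^2],\ -irx[4+\frac\rho2-2u],\ 4\rho xy\big)$\\\hline
\end{tabular}
\caption{Contributions to the two-photon $\chi_{c1}+\eta_c$ amplitude. $G_2^{(k,l)}$ is the part of $G_2$ of degree $k$ in $\bm v_1$ and $l$ in $\bm v_2$.}\label{terms}
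\end{table}

We add the rows, using $e_1=1+\rho(v_1^2-v_2^2)/4$ in the first. This gives $\bm F=(r_1X,\ ir_1xY,\ xyU)$ with
\begin{align}
X&=4x^2-1+v_1^2\Big[\frac{3+2\rho+4u}5x^2-\frac{8+5\rho}{20}\Big]+v_2^2\Big[\frac{7+2\rho+4u}3x^2-\frac{4+5\rho}{12}\Big],\nonumber\\
Y&=3+v_1^2\Big[\frac{7\rho}{20}+u\Big]+v_2^2\,\frac{20+7\rho+20u}{12},\label{XYU}\\
U&=-4-v_1^2\,\frac{2+8\rho+4u}5-v_2^2\,\frac{2+4\rho+4u}3 .\nonumber
\end{align}
Up to phases, the helicity-0 component is $xyU$ and the two transverse helicity components are $r_1(X\pm xY)/\sqrt2$.

The $Z$ amplitude is linear in $\bm j$ and $\bm\epsilon$. Rotations about $\zh$ and parity allow only the structure $\bm j'\dt\bm\epsilon$, so only $\bm j_\perp$ need be kept. The traces in (\ref{PhiZ}) are then
\begin{align}
T_a&=-2\mu_2r_1[(2-\rho)(\bm j_\perp\dt\bm w-c_z\,\bm j'\dt\bm v_2)+(2\beta+\rho z_2)\bm j'\dt\bm c],\nonumber\\
T_b&=\mu_2r_1[d\,\bm j_\perp\dt\bm w+4\beta(w_z\,\bm j_\perp\dt\bm v_1+\bm j'\dt\bm c)],\\
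d&=(r_2^2/r_1^2)[2\mu_2^2(2-\rho)-8e_1]-4(e_2-r_2^2).\nonumber
\end{align}
Write $\langle\Phi_Z\rangle=-\mu_2\beta r_1W\bm j'\dt\bm\epsilon/\sqrt2$. By (\ref{avg}), the terms of lowest degree in the velocities contribute to $W$
\[
\frac{2(6-\rho)}{e_1}-\frac{(1+1/e_2)d+4}{e_2}=24-6\rho-(8-4\rho+\rho^2)(v_1^2-v_2^2)+4(2-\rho)v_2^2+O(v^4).
\]
Two more powers of $\bm v_1$ add $v_1^2(28-14\rho+\rho^2)/5$ from $T_a$ and $v_1^2(120-118\rho+33\rho^2)/10$ from $T_b$. Two powers of $\bm v_2$ add $v_2^2(12-\frac{28}3\rho+2\rho^2)$ from $T_a$ and $v_2^2(4-3\rho+\frac12\rho^2)$ from $T_b$. Thus $Z$ exchange leaves $U$ unchanged and subtracts $\omega(1\mp g)$ from both $X$ and $Y$, where
\begin{equation}
\omega=\frac{\xi W}{16},\qquad W=24-6\rho+v_1^2\Big(\frac{48}5-\frac{53}5\rho+\frac52\rho^2\Big)+v_2^2\Big(32-\frac{61}3\rho+\frac72\rho^2\Big). \label{W}
\end{equation}

Inserting these amplitudes in (\ref{master}) and using (\ref{f}), we obtain
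\begin{equation}
\boxed{\ \sigma(\chi_{c1}+\eta_c)=\frac{64\pi^3\alpha^4e_c^4}{9s^3}\,\beta^3f_\chi^2f_\eta^2\Big\{I_L+r_1^2\Big[I_T-2\omega C+\frac83(1+g^2)\omega^2\Big]\Big\}.\ }\label{sigchi}
\end{equation}
The integrals run over $-1\le x\le1$. Through order $v^2$ they are
\begin{align}
I_L&=\int x^2y^2U^2\,dx=\frac{64}{15}+\frac{64(13+22\rho)}{525}v_1^2+\frac{64(13+8\rho)}{315}v_2^2,\nonumber\\
I_T&=\int(X^2+x^2Y^2)\,dx=\frac{136}{15}+\frac{4(548-233\rho)}{525}v_1^2+\frac{4(1304-233\rho)}{315}v_2^2,\\
C&=\int(X+x^2Y)\,dx=\frac83+\frac{8-18\rho}{25}v_1^2+\frac{16-6\rho}5v_2^2 .\nonumber
\end{align}

These formulas pass the following checks.
\begin{enumerate}
\item At $v_i=\xi=0$ they reproduce Eqs.~(16), (17b) and (17c) of \cite{blb}, including the normalization.
\item For $\bm v_1=0$ and constant $\bm w$, (\ref{Pi}) describes a $J/\psi$. The matrix $\mathsf S+\bm\kappa\zh^T$, which enters our result only at order $v^2$, then reproduces all four $J/\psi+h_c$ distributions in Eq.~(14) of \cite{blb}.
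\item Angular momentum conservation requires $X=Y$ at $x=\pm1$. This holds separately for the $v_1^2$ and $v_2^2$ terms.
\item The lowest-order value $W=24-6\rho$ reproduces the width for $Z\to\eta_c\chi_{c1}$ in Eq.~(16) of \cite{ll}.
\item Expand the $\omega^2$ term strictly in $v^2$ at $\sqrt s=M_Z$, with $m$, $O_S$ and $O_P$ fixed. It grows by a factor $1.34$ for $m=1.5$ GeV, $v^2=0.23$, and by $1.13$ for $m=4.7$ GeV, $v^2=0.1$. The corresponding colour-singlet entries in Table II of \cite{wxl} have ratios $1.1/0.8$ and $6.7/5.9$, which agree within their rounding.
\end{enumerate}

For the ground states at $10.6$ GeV we have $\rho=0.378$, $r_1^2=0.439$, $v_1^2=0.364$ and $v_2^2=0.120$. Hence $I_L=5.60$, $I_T=12.19$, $C=3.01$ and $\omega=0.742$. Table \ref{xs} gives the cross sections.

$Z$ exchange lowers the total rate by $12\%$ and the transverse rate by $25\%$. Its effect on the angular distribution is larger, because $X$ changes sign while the $Z$ term does not. At $x=0$ it moves $X$ from $-1.24$ to $-1.98$. At $x=\pm1$ it moves $X=Y$ from $3.62$ to $2.88$. Therefore
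\begin{equation}
\frac{d\sigma/dx}{d\sigma_{\gamma\gamma}/dx}\simeq2.6\quad(x=0),\qquad\qquad \frac{d\sigma/dx}{d\sigma_{\gamma\gamma}/dx}\simeq0.63\quad(x=\pm1). \label{ratio}
\end{equation}
The decay constants cancel in these ratios. Both have the same values, to the digits shown, at lowest order in $v$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}\hline
&\multicolumn{4}{c}{This work}&LO NRQCD&BSE\\
Channel&$\gamma^*\gamma^*$&Interference&$Z$&Total&\cite{blb}&\cite{ob}\\\hline
$\chi_{c1}(1P)+\eta_c(1S)$&0.708&$-0.127$&0.042&0.62&1.31&1.315\\
$\chi_{c1}(1P)+\eta_c(2S)$&0.168&$-0.036$&0.012&0.14&0.54&0.799\\
$h_c(1P)+h_c(1P)$&0.0420&$-0.0007$&0.0001&0.041&0.19&0.113\\\hline
\end{tabular}
\caption{Cross sections at $\sqrt s=10.6$ GeV in units of $10^{-3}$ fb. Our entries follow from (\ref{sigchi}) and (\ref{sigh}) with physical masses and the $m$, $O_S$, $O_P$ of \cite{blb}. Section 4.1 discusses the normalization.}\label{xs}
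\end{table}

\section{Cross section for $h_c+h_c$ production}
Now $r_i=r$, $e_i=1$, $\beta^2=b$ and $v_i^2=v^2$. Equation (\ref{fierz}) gives
\begin{equation}
N=\mathcal L\Big(2(1-v^2)(P_1\dt a\,\slashed P_2+P_2\dt a\,\slashed P_1)+2\rho\slashed a+r\{\slashed a,\F_1-\F_2\}-\F_2\slashed a\F_1-\F_1\slashed a\F_2\Big).
\end{equation}
We apply (\ref{rules}), and use $\slashed q_i\F_i=-\F_i\slashed q_i=\frac12rv^2\slashed P_i$ in the last two terms. Without any expansion,
\begin{equation}
N=(1-v^2)\,by\,(z_1-z_2-2x)+\tfrac12(1+v^2)\,\bm\ell\dt(\bm v_1-\bm v_2)+\bm v_1\mathsf T\bm v_2,\qquad
\bm\ell=(2-\rho)r\bm j_\perp-\rho y\zh . \label{Nh}
\end{equation}
With $V_\pm=V_x\pm iV_y$, the symmetric matrix $\mathsf T$ is given by
\begin{align}
S\equiv\bm V\mathsf T\bm V={}&\rho xy(V_+V_--2V_z^2)+\tfrac12(2-\rho)y[(1+x)V_+^2-(1-x)V_-^2]\nonumber\\
&+rV_z[(1+x)(2x-\rho)V_+-(1-x)(2x+\rho)V_-].
\end{align}

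The product $NG$ is invariant under $\bm v_1\leftrightarrow-\bm v_2$. Hence $\langle NG\rangle=\frac12\bm\epsilon_1\mathsf Q\bm\epsilon_2$ with $\mathsf Q$ symmetric. We describe the quadratic form $Q=\bm V\mathsf Q\bm V$ by four functions:
\begin{align}
Q={}&xy\,a_1V_z^2+\rho xy\,a_2V_+V_-+rV_z[(1+x)a_3(x)V_++(1-x)a_3(-x)V_-]\nonumber\\
&+\tfrac12y[(1+x)a_4(x)V_+^2-(1-x)a_4(-x)V_-^2]. \label{Qform}
\end{align}
In order, they belong to the helicities $(0,0)$, $(\pm1,\pm1)$, $(\pm1,0)$ or $(0,\pm1)$, and $(\pm1,\mp1)$. Table \ref{forms} gives them for every form that occurs.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcccc}\hline
Form&$a_1$&$a_2$&$a_3$&$a_4$\\\hline
$S$&$-2\rho$&$1$&$2x-\rho$&$2-\rho$\\
$S_z=V_z\,\partial S/\partial V_z$&$-4\rho$&$0$&$2x-\rho$&$0$\\
$B_1=xyV_z^2$&$1$&$0$&$0$&$0$\\
$B_2=xy(V_z^2+\rho V_+V_-)$&$1$&$1$&$0$&$0$\\
$B_3=xy(\bm\nu\dt\bm V)^2$&$x^2$&$y^2/2$&$x^2(1-x)$&$\rho x(1-x)/2$\\
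$B_4=yV_z\,\bm\nu\dt\bm V$&$1$&$0$&$(1-x)/2$&$0$\\
$B_5=(\bm\nu\dt\bm V)(\bm\ell\dt\bm V)$&$-\rho$&$1-\rho/2$&$x-\rho/2$&$\rho(2-\rho)/2$\\\hline
\end{tabular}
\caption{Components of the quadratic forms in the $h_c+h_c$ amplitude, as defined by (\ref{Qform}).}\label{forms}
\end{table}

For each meson the P-wave average removes even powers of $\bm v$ and acts on odd powers as
\begin{equation}
v^k\to\epsilon^k,\qquad v^kv^lv^n\to\tfrac15v^2(\delta^{kl}\epsilon^n+\delta^{kn}\epsilon^l+\delta^{ln}\epsilon^k). \label{Pavg}
\end{equation}
Each of the three terms in (\ref{Nh}) contributes a bilinear and a quartic expression. The bilinear ones come from multiplication by $G_2$, $\lambda$ or $1$, and give the first three terms of
\begin{equation}
Q=(1-v^2)\,2b(-3bB_1+B_2+4B_3-2B_4)-2(1+v^2)B_5+2S+\tfrac25v^2(R_0+R_1+R_2).
\end{equation}
The forms $R_0$, $R_1$ and $R_2$ come respectively from the quartic products
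\[
-2bxy\,G_4,\qquad \tfrac12(\bm\ell+2by\zh)\dt(\bm v_1-\bm v_2)\,G_3,\qquad \bm v_1\mathsf T\bm v_2\,G_2 .
\]
The contractions required by (\ref{Pavg}) are $\bm\nu^2=\rho+u$, $\bm\nu\dt\bm\ell=\rho bxy$, $\mathsf D\bm\nu=\rho\bm\nu+2bx\zh$ and $\mathsf T\bm\nu=\bm\ell+\rho by\zh$. They give
\begin{align}
R_0&=-2b^2(9+5u)B_1+2b(3+\rho-u)B_2+2b(4+13\rho+24u)B_3-8buB_4,\nonumber\\
R_1&=-2(1+2\rho+3u)(B_5+2bB_4)+2b(2+\rho)(bB_1-3B_3),\\
R_2&=(2+2u+\tfrac52\rho)S+2bS_z+4B_5+4\rho bB_4 .\nonumber
\end{align}
Substitution from Table \ref{forms} yields the two-photon helicity amplitudes:
\begin{align}
a_1={}&-2-6b^2+8u+\tfrac45v^2\big[-1+6b^2-b^3-(1+22b+5b^2)u+24u^2\big],\nonumber\\
a_2={}&1+5b-4u+\tfrac25v^2\big[1-3b-10b^2+(1+29b)u-24u^2\big],\nonumber\\
a_3={}&(1+b)(2x-1)+8u(1-x)\nonumber\\
&+\tfrac15v^2\big\{-2+b+7b^2-(6+62b)u+4x[1+b-b^2+(1+15b)u]+96u^2(1-x)\big\},\label{ai}\\
a_4={}&(1+b)^2+4b\rho x(1-x)\nonumber\\
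&+\tfrac25v^2\big\{(1+b)[1+3b-2b^2+(3b-1)u]+2b\rho x(1-x)(12u-1-5b)\big\}.\nonumber
\end{align}
At $v=0$ these reproduce Eqs.~(20)--(22) of \cite{blb}. At threshold, $b=0$, the amplitude cannot depend on the meson direction. Indeed (\ref{ai}) then reduces to $Q=2(1+\frac25v^2)(\bm j\dt\bm V)(\bm n\dt\bm V)$.

The $Z$ traces are $T_a=-4\beta r(1+v^2)\bm j'\dt\bm v_2$ and $T_b=-4\beta r(1+v^2)\bm j'\dt\bm v_1$. For $T_b$ we need the part of $1/[(1-\beta z_1)k_2^2]$ that is even in $\bm v_1$ and odd in $\bm v_2$. Through third degree it is
\[
\beta\big[z_2+b(3z_1^2z_2+z_2^3)+\rho v^2z_2-\tfrac32\rho z_1\,\bm v_1\dt\bm v_2\big].
\]
We apply (\ref{Pavg}) and add the $T_a$ term, obtained by $1\leftrightarrow2$. The result is
\[
\langle\Phi_Z\rangle=-4br\big[1+v^2(1+\tfrac65b+\tfrac25\rho)\big](\epsilon_{1z}\,\bm j'\dt\bm\epsilon_2+\epsilon_{2z}\,\bm j'\dt\bm\epsilon_1).
\]
Thus $Z$ exchange changes only $a_3$:\footnote{The lowest-order amplitude agrees with Eq.~(A23) of \cite{ll} if $r$ in that appendix is read as $2m/M_Z$, as is also needed for their Eqs.~(A5) and (16) to agree. Summing the four helicity configurations with the identical-particle factor $1/2$ gives twice the width in their Eq.~(24).}
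\begin{equation}
a_3\to a_3-\omega_h(1\mp g),\qquad \omega_h=\frac{\xi b}2\Big[1+\frac{7+4b}5v^2\Big]. \label{omh}
\end{equation}

The mesons are identical, so we integrate over one hemisphere. From (\ref{Qform}),
\begin{equation}
\int_0^1\!dx\sum_\epsilon|\A|^2=\frac14\int_{-1}^1\!dx\Big[x^2y^2\big(\tfrac12a_1^2+\rho^2a_2^2\big)+(1+x)^2\big(\rho a_3^2+y^2a_4^2\big)\Big].
\end{equation}
The integrand is a polynomial. Integrating it and using (\ref{master}), we find
\begin{equation}
\boxed{\ \sigma(h_c+h_c)=\frac{256\pi^3\alpha^4e_c^4}{9s^3}\,\beta f_h^4\Big[I_0+v^2I_1-\frac\rho2\,\omega_hC_h+\frac{2\rho}3(1+g^2)\omega_h^2\Big],\ }\label{sigh}
\end{equation}
where
\begin{align}
I_0&=\frac{315+630b+1512b^2-966b^3+781b^4}{315},\qquad C_h=\frac{32}{15}b+\frac{24b(7+9b)}{175}v^2,\nonumber\\
I_1&=\frac{4\,(3465+8085b+10626b^2+12540b^3-4763b^4-705b^5)}{17325}.
\end{align}
At $10.6$ GeV, $b=0.558$ and $v^2=0.369$. Hence $I_0=3.316$, $I_1=2.991$, $C_h=1.529$ and $\omega_h=0.207$, which give the last row of Table \ref{xs}. In this channel $Z$ exchange changes the total rate by only about $1\%$.

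\subsection{Sensitivity to the inputs}
Equations (\ref{sigchi}) and (\ref{sigh}) leave the meson masses and the factors $\omega$, $\omega_h$ unexpanded. One may instead expand about $M_i=2m$ at fixed $O_S$ and $O_P$. For $m=1.4$ GeV and $\sqrt s=10.6$ GeV, and omitting terms of order $\xi v^2$, this gives
\begin{align}
\sigma(\chi_{c1}+\eta_c)/\sigma_{\rm LO}&=1-0.92\,v_1^2-0.69\,v_2^2-0.135+0.042,\nonumber\\
\sigma(h_c+h_c)/\sigma_{\rm LO}&=1-2.75\,v^2-0.008+0.001 .
\end{align}
The last two numbers in each line are the interference and pure $Z$ terms. The large coefficient for $h_c+h_c$ comes from the factor $(2m/M)^6$ in $f_h^4$, which alone contributes $-3v^2$. This is why we leave that factor unexpanded.

The mass factors in (\ref{f}) also account for most of the reductions in Table \ref{xs}. The corrections are much smaller at fixed decay constants, as Table \ref{sens} shows.

\begin{table}[ht]
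\centering
\begin{tabular}{lccc}\hline
&$\sigma(\chi_{c1}\eta_c)/(f_\chi^2f_\eta^2)$&$\sigma(h_ch_c)/f_h^4$&Ratio (\ref{ratio}) at $x=0$\\\hline
LO $\gamma^*\gamma^*$, $m=1.40$ GeV&0.141&0.514&1\\
This work, $m=1.30$ GeV&0.182&0.468&2.6\\
This work, $m=1.40$ GeV&0.161&0.442&2.6\\
This work, $m=1.49$ GeV&0.140&0.418&2.5\\\hline
\end{tabular}
\caption{Ground-state results at $\sqrt s=10.6$ GeV. The first two columns are in fb/GeV$^4$.}\label{sens}
\end{table}

Varying $\alpha_s$ from $0.18$ to $0.26$ moves the ratio at $x=0$ from $2.3$ to $3.0$. It changes the total $\chi_{c1}+\eta_c$ rate by only about $\pm1\%$, because the changes in the two $Z$ terms nearly cancel.

The absolute rates are much less certain than these ratios. The inputs of \cite{blb} correspond through (\ref{f}) to $f_\eta=0.445$, $f_\chi=0.140$ and $f_h=0.098$ GeV. They were fitted without $v^2$ corrections, and a lattice calculation \cite{lat} gives a much larger $f_h$, about $0.24$ GeV. Since $\sigma(h_c+h_c)\propto f_h^4$, that normalization is uncertain by more than an order of magnitude. Table \ref{xs} should therefore be read as a comparison with \cite{blb} at equal inputs. Any other set of decay constants can be used directly with Table \ref{sens}.

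\section{Discussions}
We have extended the two-photon predictions for $\chi_{c1}+\eta_c$ and $h_c+h_c$ by one order in $v^2$, for every helicity and with no expansion in $M^2/s$. We have also combined them coherently with $Z$ exchange. The formulas cover the radial excitations considered in \cite{ob} on changing $M_i$ and $f_i$, although $v_i^2$ is larger for those states and the expansion is less reliable.

The calculation shows what is lost when the propagators are fixed at zero internal momentum, as in \cite{ob}. Set $a=n$ and $G=1$ in (\ref{NG}). At lowest order one then finds $\bm F=2\bm h$, so that $(X,Y)=(4x^2-2,\,2)$ instead of $(4x^2-1,\,3)$. For $h_c+h_c$ one finds $a_1=-4\rho$ instead of $-2-6b^2+8u$, and the leading high-energy term of this amplitude disappears. These changes do not vanish as $v\to0$. Differences from NRQCD found in that approximation therefore cannot be attributed to relativistic effects alone.

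Both two-photon cross sections fall asymptotically as $1/s^3$. For $M_i^2\ll s\ll M_Z^2$ the interference is a constant fraction of them, apart from the running of the couplings, because $\rho\xi$ is independent of $s$. The pure $Z$ fraction grows as $s$. Already at $10.6$ GeV, Eq.~(\ref{ratio}) shows that the two-photon mechanism alone gives less than half of the $\chi_{c1}+\eta_c$ rate at $90^\circ$.

Three kinds of correction remain uncalculated. Terms of order $v^4$ have a nominal size of $15\%$ for the ground states. One-loop QCD corrections are large in related channels \cite{hw} and could change the relative size of the two mechanisms. Finally, for P waves the $c\bar cg$ Fock state enters NRQCD at relative order $v^2$ through a separate chromoelectric matrix element \cite{bram}. Our result is the complete order-$v^2$ correction in the $c\bar c$ sector and does not include that term.

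With the inputs of Table \ref{xs}, $50$ ab$^{-1}$ would contain about thirty $\chi_{c1}+\eta_c$ events before branching fractions and efficiencies. A measurement of the interference pattern would need a substantially larger sample.

\end{document}
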